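\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathbb{A}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Oh{\mathcal{O}}
\newcommand\calH{\mathcal{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\newcommand\leg[2]{\left(\frac{#1}{#2}\right)}

\title{Tame Galois realizations of the simple groups $\PSL_2(\F_p)$ over $\Q$}
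\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the simple group $\PSL_2(\F_p)$, $p\geq 7$, is the Galois
group of infinitely many tamely ramified extensions of $\Q$ whenever one
of $2,3,5,7,11,13$ is a quadratic non-residue modulo $p$. This answers a
question of Birch for a set of primes of density $63/64$, and so for more
than $98\%$ of the non-abelian finite simple groups, ordered by size. The
fields are fibres of coverings of Shimura curves. Their ramification is
controlled by a point with complex multiplication at the odd primes, and
by the \v{C}erednik--Drinfeld uniformization at the prime $2$.
\end{abstract}

\section{Introduction}

The Inverse Galois Problem asks whether every finite group is the Galois
group of an extension of $\Q$. The constructions which answer it for a
given group usually say little about the primes dividing the order of
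that group. These are the primes at which wild ramification can occur,
and B. Birch asked whether it can always be avoided (cf. \cite{Birch},
Section 2).

\begin{prob}[Birch]\label{Problem}
Is every finite group the Galois group of an extension of $\Q$ in which
no prime is wildly ramified?
\end{prob}

The answer is affirmative for solvable, symmetric and alternating
groups, and for the Mathieu groups $M_{11}$ and $M_{12}$ (cf.
\cite{KM}, \cite{PV}, \cite{Plans}). Arias-de-Reyna and Vila have solved
the problem for $\GL_2(\F_p)$ in \cite{AV1}, and for $\GSp_4(\F_p)$,
$p\geq 5$, in \cite{AV2}. The first of these results gives the quotient
$\PGL_2(\F_p)$ too, but it realizes the simple group $\PSL_2(\F_p)$ only
over a quadratic field.

This paper deals with the groups $\PSL_2(\F_p)$, which make up almost
all of the non-abelian finite simple groups when these are listed by
order. Shih \cite{Shih} used twists of modular curves to realize
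$\PSL_2(\F_p)$ regularly over $\Q(t)$ when $2$, $3$ or $7$ is a
non-residue modulo $p$, and Malle \cite{Malle} did the same when $5$ is
a non-residue. Together these conditions cover a set of primes of
density $15/16$. Clark \cite{Clark} extended the method of Shih to the
modular curves of levels $11$ and $19$, provided that certain elliptic
curves have positive rank. Finally, Zywina \cite{Zywina} realized
$\PSL_2(\F_p)$ over $\Q$ for every $p\geq 5$, using a single elliptic
surface. None of these results asserts that the fields are tame, and we
know of no published solution of Problem \ref{Problem} for infinitely
many of the groups $\PSL_2(\F_p)$.

We will solve Problem \ref{Problem} for $\PSL_2(\F_p)$ whenever
$p\geq 7$ and the least quadratic non-residue modulo $p$ is at most $13$
(cf. Theorem \ref{Main}). This includes all the primes $p\geq 7$ of Shih
and Malle, and three quarters of the others. The fields we obtain are
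even unramified at $2$. We do not settle the problem for the remaining
primes, which have density $1/64$; the smallest of them is $1559$.

As in \cite{PV}, \cite{AV1} and \cite{AV2}, we work in a family and
impose a congruence condition at each prime $v$ dividing the order of
the group. Thus we need a covering of the projective line with group
$\PSL_2(\F_p)$ and, for each such $v$, one $\Q_v$-point whose fibre is
tame. The coverings come from Shih's idea of exploiting an Atkin--Lehner
involution whose degree is a non-residue, which we apply to Shimura
curves of even discriminant. A rational point with complex
multiplication provides a fibre which is tame at all the odd primes at
once. Its discriminant is usually even, so the prime $2$ needs a
different point. Since our curves are uniformized by the $2$-adic upper
half plane, we can find one whose fibre is split by the unramified cubic
extension of $\Q_2$.

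\section{The Inertia Groups}\label{Inertia}

We begin by introducing the curves. For the facts on quaternion algebras
used in this paper we refer to \cite{Voight}.

Let $B$ be an indefinite quaternion algebra over $\Q$ of \emph{even}
discriminant $D$, and let $\Oh\subset B$ be an Eichler order of
squarefree level $N$ prime to $D$. Put $M=DN$, and let $\omega$ be the
number of primes dividing $M$. We denote by $G$ the algebraic group
$B^{\times}/\mathbb{G}_m$ and by $\A_f$ the ring of finite ad\`eles of
$\Q$. For a prime $v$, let $U_v\subset G(\Q_v)$ be the normalizer of
$\Oh_v=\Oh\otimes\Z_v$, and let $U=\prod_v U_v$. Thus
$U_v\simeq\PGL_2(\Z_v)$ if $v\nmid M$, and $U_v=G(\Q_v)$ if $v\mid D$.

Each open compact subgroup $V\subset G(\A_f)$ defines a smooth
projective curve $X_V$ over $\Q$, the canonical model of
\begin{equation*}
X_V(\C)=G(\Q)\backslash\bigl((\C\setminus\R)\times G(\A_f)/V\bigr)
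\end{equation*}
(see \cite{Shimura}, \cite{Deligne}). We write its points as $[z,g]$.
The maps between these curves induced by right translations are defined
over $\Q$.

Fix a prime $p\geq 7$ not dividing $M$, and let $U(p)$ be the kernel of
the reduction map $U\rightarrow\PGL_2(\F_p)$. The group $\PGL_2(\F_p)$
acts on $X_{U(p)}$ over $\Q$, with quotient $X_U$. We set
\begin{equation*}
Z=X_{U(p)},\qquad Y=Z/\PSL_2(\F_p),\qquad X=X_U.
\end{equation*}

Let $\calH$ be the upper half plane, and let $\Gamma$ be the group of
elements of $G(\Q)\cap U$ of positive reduced norm. This is a cocompact
Fuchsian group, and strong approximation gives
\begin{equation}\label{Complex}
X(\C)=\Gamma\backslash\calH,\qquad
Z(\C)=\Gamma\backslash\bigl(\calH\times\PGL_2(\F_p)\bigr).
\end{equation}

\begin{defn}
Let $k$ be a field of characteristic zero. A point $y\in Y(k)$ is
\emph{unbranched} if $\PSL_2(\F_p)$ acts freely on the geometric points
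of $Z$ above $y$. We then denote by $k(Z_y)$ the field of definition of
any one of these points.
\end{defn}

Since the action is defined over $\Q$, the field $k(Z_y)$ does not
depend on the point chosen, and it is Galois over $k$ with group
contained in $\PSL_2(\F_p)$. By \eqref{Complex}, all but finitely many
points of $Y$ are unbranched.

We first consider the odd primes. A point $z\in\calH$, or its image in
$X$, is a \emph{CM point} with field $F$ if it is fixed by $F^{\times}$
for an imaginary quadratic subfield $F\subset B$. Its \emph{CM order} is
the ring $F\cap\Oh$.

\begin{prop}\label{Odd}
Let $y\in Y(\Q)$ be an unbranched point lying above a CM point of $X$
with field $F$. Assume that the CM order is the ring of integers
$\Oh_F$, and that $p$ does not divide the discriminant $d$ of $F$. Then
the ramification index of a prime $v$ in $\Q(Z_y)$ equals $1$ if
$v\nmid dp$, divides $2$ if $v\mid d$, and divides $p-\leg{d}{p}$ if
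$v=p$. In particular, $\Q(Z_y)$ is tame at every odd prime.
\end{prop}

\begin{proof}
A point of $Z$ above $y$ has the form $P=[z,g]$, where $z$ is the CM
point and $g\in U$. By Shimura's reciprocity law, $P$ is defined over
the maximal abelian extension of $F$, and the Artin symbol of a finite
id\`ele $s$ of $F$ sends $P$ to $[z,s^{\pm1}g]$. The sign depends on
normalizations and plays no role here.

Suppose that $s\in(\widehat{\Z}+p\widehat{\Oh}_F)^{\times}$. Then $s$ is
a unit of $\widehat{\Oh}$, and it is congruent to a scalar modulo $p$.
Its image in $G(\A_f)$ lies therefore in $U(p)$, which is normal in $U$,
so $s$ fixes $P$. Hence $\Q(Z_y)$ is contained in the ring class field
of $F$ of conductor $p$. This field is unramified over $F$ away from
$p$. Its inertia groups above $p$ are subquotients of
$(\Oh_F/p\Oh_F)^{\times}/\F_p^{\times}$, a group of order
$p-\leg{d}{p}$. The assertions follow.
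\end{proof}

For the prime $2$ we use the theorem of \v{C}erednik and Drinfeld. Let
$B'$ be the definite quaternion algebra of discriminant $D/2$, and put
$G'=B'^{\times}/\mathbb{G}_m$. Write $\A_f^{(2)}$ for the finite
ad\`eles away from $2$, and fix isomorphisms
$B'\otimes\A_f^{(2)}\simeq B\otimes\A_f^{(2)}$ and
$B'\otimes\Q_2\simeq M_2(\Q_2)$. Let $\Omega$ be the $2$-adic upper half
plane. It is a rigid analytic space over $\Q_2$ with an action of
$\PGL_2(\Q_2)$, and $\Omega(E)=\PP^1(E)\setminus\PP^1(\Q_2)$ for every
finite extension $E/\Q_2$.

\begin{thm}[\v{C}erednik, Drinfeld]\label{CD}
For the subgroups of the form $V=G(\Q_2)\times V^{(2)}$ there are
isomorphisms of rigid analytic spaces over $\Q_2$
\begin{equation*}
(X_V\otimes\Q_2)^{\mathrm{an}}\simeq
G'(\Q)\backslash\bigl(\Omega\times G(\A_f^{(2)})/V^{(2)}\bigr),
\end{equation*}
compatible with right translation by $G(\A_f^{(2)})$.
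\end{thm}

\begin{rem}
See \cite{BC}, Chapter III, \S5, and \cite{Varshavsky}, \S5. The theorem
is usually stated for the level $\Oh_2^{\times}$ at $2$, and then
$\Omega$ has to be replaced by its base change to the completed maximal
unramified extension of $\Q_2$. A uniformizer of $B\otimes\Q_2$ acts
through the Frobenius automorphism of this extension, or its inverse.
Our groups $V$ contain such a uniformizer, and this is why no unramified
twist appears above.
\end{rem}

This uniformization is the standard tool for deciding whether a Shimura
curve, or a twist of it, has local points (cf. \cite{JL},
\cite{Stankewicz}). We need a local point together with information on
its fibre.

\begin{prop}\label{Two}
Assume that $\Oh$ contains a root of unity of order $3$. Then there
exists an unbranched point $y\in Y(\Q_2)$ such that $\Q_2(Z_y)$ is
contained in the unramified cubic extension $E$ of $\Q_2$.
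\end{prop}

\begin{proof}
By hypothesis no prime dividing $D$ splits in $\Q(\sqrt{-3})$. Hence
$B'$ also contains an element $\zeta$ with $\zeta^2+\zeta+1=0$. For each
odd prime $v$, the image of $\zeta$ in $B\otimes\Q_v$ is conjugate to
the given root of unity of $\Oh$, because both have reduced
characteristic polynomial $T^2+T+1$. Moreover this image already lies in
$\Oh_v^{\times}$ for almost all $v$. So there is $g\in G(\A_f^{(2)})$
such that
\begin{equation*}
u=g^{-1}\zeta^{-1}g\in\prod_{v\neq2}U_v.
\end{equation*}
Since $u^3=1$, the image of $u$ in $\PGL_2(\F_p)$ belongs to
$\PSL_2(\F_p)$.

Let $\sigma$ generate $\Gal(E/\Q_2)$, and regard $\zeta$ as an element
of $\GL_2(\Q_2)$. The map $w\mapsto\zeta^{-1}\sigma(w)$ is a
$\sigma$-linear automorphism of $E^2$ whose cube is the identity. By
Hilbert's Theorem 90 it fixes a basis $w_1,w_2$ of $E^2$. The lines
spanned by $w_1+tw_2$, with $t\in\Q_2$, are uncountably many points
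$z\in\PP^1(E)$ satisfying
\begin{equation*}
\sigma(z)=\zeta z.
\end{equation*}
None of them lies in $\PP^1(\Q_2)$, since $\zeta$ has no eigenvalue in
$\Q_2$. Thus they belong to $\Omega(E)$.

By Theorem \ref{CD}, each such $z$ defines a point $P=[z,g]\in Z(E)$,
and
\begin{equation*}
\sigma(P)=[\zeta z,g]=[z,\zeta^{-1}g]=[z,gu]=P\cdot u.
\end{equation*}
Therefore the image $y$ of $P$ in $Y$ is defined over $\Q_2$. As
$G'(\Q)$ is countable, the map $z\mapsto y$ has countable fibres, and we
may choose $z$ so that $y$ is unbranched. Then
$\Q_2(Z_y)=\Q_2(P)\subset E$.
\end{proof}

\section{Galois Group of the Covering}\label{Group}

The previous section gives fibres with little ramification. We now look
for a condition ensuring that most fibres have the whole of
$\PSL_2(\F_p)$ as their Galois group.

Let $\Gamma_1\subset\Gamma$ be the image of the group of elements of
$\Oh$ of reduced norm $1$. Each $\gamma\in\Gamma$ is represented by an
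element of $\Oh$ whose reduced norm is a positive divisor $m(\gamma)$ of
$M$. Every positive divisor of $M$ occurs, and $\gamma\mapsto m(\gamma)$
identifies $\Gamma/\Gamma_1$ with the subgroup of
$\Q^{\times}/\Q^{\times2}$ generated by the primes dividing $M$. In
particular $[\Gamma:\Gamma_1]=2^{\omega}$, and we obtain a character
\begin{equation*}
\varepsilon:\Gamma\rightarrow\{\pm1\},\qquad
\varepsilon(\gamma)=\leg{m(\gamma)}{p}.
\end{equation*}
We write $\Gamma_z$ for the stabilizer in $\Gamma$ of a point
$z\in\calH$.

\begin{prop}\label{Connected}
Assume that some divisor of $M$ is a non-residue modulo $p$. Then the
following hold.
\begin{itemize}
\item[(1)] The curve $Z$ is geometrically irreducible, and
$Z\rightarrow Y$ is a Galois covering with group $\PSL_2(\F_p)$.
\item[(2)] The covering $Y\rightarrow X$ has degree $2$. It ramifies
above the image of $z\in\calH$ if and only if $\varepsilon$ is
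non-trivial on $\Gamma_z$.
\item[(3)] If $\Gamma_z$ has order $2$ and $\varepsilon$ is non-trivial
on it, then the point of $Y$ above the image of $z$ is unbranched.
\end{itemize}
\end{prop}

\begin{proof}
Let $r:\Gamma\rightarrow\PGL_2(\F_p)$ be the reduction map. By strong
approximation, $r(\Gamma_1)=\PSL_2(\F_p)$. The determinant of
$r(\gamma)$ is $m(\gamma)$ modulo squares, so $r$ is surjective and
$r^{-1}(\PSL_2(\F_p))=\ker\varepsilon$. Now \eqref{Complex} yields
\begin{equation*}
Z(\C)=(\ker r)\backslash\calH,\qquad
Y(\C)=(\ker\varepsilon)\backslash\calH.
\end{equation*}
This proves (1) and (2). In case (3), the stabilizer of $z$ in
$\ker\varepsilon$ is trivial.
\end{proof}

When $Y$ is a projective line, local fibres can be combined into a
global one by the following well-known argument.

\begin{lem}\label{Hilbert}
Assume that $Z$ is geometrically irreducible and that
$Y\simeq\PP^1_{\Q}$. Let $S$ be a finite set of primes, let
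$y_v\in Y(\Q_v)$ be an unbranched point for each $v\in S$, and let $K_0$
be a number field. Then there exists an unbranched point $y\in Y(\Q)$
such that $K=\Q(Z_y)$ has Galois group $\PSL_2(\F_p)$, is linearly
disjoint from $K_0$, and has completions isomorphic to $\Q_v(Z_{y_v})$
above each $v\in S$.
\end{lem}

\begin{proof}
By Krasner's Lemma, the field $\Q_v(Z_y)$ does not change as $y$ varies
in a small neighbourhood of $y_v$. Since $Z$ is geometrically
irreducible, the points $y\in Y(\Q)$ which are branched, or whose fibre
is reducible over $K_0$, form a thin set. The complement of a thin
subset of $\PP^1(\Q)$ is dense in $\prod_{v\in S}\PP^1(\Q_v)$ (see
\cite{Serre}, \S\S3.2--3.5), so it meets the product of these
neighbourhoods.
\end{proof}

\section{Explicit Construction}\label{Explicit}

It remains to choose $D$ and $N$, in terms of $p$, so that
$Y\simeq\PP^1_{\Q}$ and Propositions \ref{Odd} and \ref{Two} apply. All
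of this can be read off from the elliptic points of $\Gamma$. We compute
them for five curves, and then assign one of these curves to each prime
$p$.

\subsection{The elliptic points}

For an imaginary quadratic field $F$ of discriminant $d$ and class
number $h(d)$, put
\begin{equation*}
c(d)=h(d)\prod_{v\mid D}\left(1-\leg{d}{v}\right)
\prod_{v\mid N}\left(1+\leg{d}{v}\right),
\end{equation*}
where $v$ runs through primes and $\leg{d}{v}$ is the Kronecker symbol.
By Eichler's formula for optimal embeddings (\cite{Voight}, Chapter 30),
$c(d)$ is the number of CM points of $\Gamma_1\backslash\calH$ with CM
order $\Oh_F$.

\begin{lem}\label{Elliptic}
The elliptic points of $X$ are the CM points with maximal CM order whose
field is $\Q(\sqrt{-3})$ or $\Q(\sqrt{-n})$ for a positive divisor $n$
of $M$. The order $e$ of the stabilizer, the value $m=m(\gamma)$ on a
generator $\gamma$ of it, and the number of such points of $X$ are as
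follows.
\begin{equation*}
\begin{array}{l|c|c|c}
\text{field} & e & m & \text{number}\\ \hline
\Q(\sqrt{-3}),\ 3\nmid M & 3 & 1 & c(-3)/2^{\omega}\\
\Q(\sqrt{-3}),\ 3\mid M & 6 & 3 & c(-3)/2^{\omega-1}\\
\Q(\sqrt{-1}) & 4 & 2 & c(-4)/2^{\omega-1}\\
\Q(\sqrt{-n}),\ n\neq1,3 & 2 & n & c(d)/2^{\omega-1}
\end{array}
\end{equation*}
\end{lem}

\begin{proof}
If $\Gamma_z\neq1$, then $z$ is a CM point, with field $F$ say, and
$\Gamma_z$ is a finite subgroup of $F^{\times}/\Q^{\times}$. The map
$x\mapsto x/\overline{x}$ embeds $\Gamma_z$ in the roots of unity of
$F$. If $\Gamma_z$ has odd order, it is a subgroup of order $3$ of
$\Gamma_1$, and the CM order is the ring of integers of $\Q(\sqrt{-3})$.
Otherwise $\Gamma_z$ contains an involution, which is represented by an
element $x\in F\cap\Oh$ with $x^2=-n$ and $n\mid M$. The ring
$\Z[\sqrt{-n}]$ is maximal at all odd primes. The CM order is also
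maximal at $2$, because $\Oh_2$ contains all the integral elements of
the division algebra $B\otimes\Q_2$.

Conversely, an element $x\in\Oh$ with $x^2=-n$ and $n\mid M$ normalizes
$\Oh$. Indeed, it is a unit at the primes not dividing $n$, and it
generates the radical of $\Oh_v$ at the primes $v\mid n$. If $n=1$, the
element $1+x$ normalizes $\Oh$ too, since it has norm $2$ and $2\mid D$.
This gives the values of $e$ and $m$. Finally, the image of $z$ in $X$
has $2^{\omega}/[\Gamma_z:\Gamma_z\cap\Gamma_1]$ preimages in
$\Gamma_1\backslash\calH$, and the index in this formula is $1$ if $m=1$
and $2$ otherwise.
\end{proof}

The first two curves in the next proposition are studied in detail in
\cite{Elkies}.

\begin{prop}\label{Five}
For the following pairs $(D,N)$ the curve $X$ has genus zero. It has
exactly one elliptic point for each of the triples $(d,e,m)$ shown,
where $d$ is the discriminant of the CM field, and no other elliptic
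points.
\begin{equation*}
\begin{array}{c|llll}
(D,N) & \multicolumn{4}{c}{(d,e,m)}\\ \hline
(6,1)  & (-3,6,3) & (-4,4,2)  & (-24,2,6)  & \\
(10,1) & (-3,3,1) & (-8,2,2)  & (-20,2,5)  & (-40,2,10)\\
(6,7)  & (-3,6,3) & (-24,2,6) & (-84,2,21) & (-168,2,42)\\
(22,1) & (-3,3,1) & (-4,4,2)  & (-11,2,11) & (-88,2,22)\\
(6,13) & (-3,6,3) & (-4,4,2)  & (-52,2,13) & (-312,2,78)
\end{array}
\end{equation*}
In particular, in all five cases $\Oh$ contains a root of unity of order
$3$.
\end{prop}

\begin{proof}
We go through the fields allowed by Lemma \ref{Elliptic}. Those missing
from the table have $c(d)=0$, for the following reasons.
\begin{itemize}
\item For $(6,1)$: the prime $3$ splits when $d=-8$.
\item For $(10,1)$: the prime $5$ splits when $d=-4$.
\item For $(6,7)$: the prime $2$ splits when $d=-7$, the prime $3$
splits when $d=-8$ or $-56$, and $7$ is inert when $d=-4$.
\item For $(22,1)$: the prime $11$ splits when $d=-8$.
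\item For $(6,13)$: the prime $2$ splits when $d=-39$, the prime $3$
splits when $d=-8$ or $-104$, and $13$ is inert when $d=-24$.
\end{itemize}
For the fields in the table, every prime dividing $M$ but not $d$
contributes a factor $2$ to $c(d)$. The class number is $1$ for
$d=-3,-4,-8,-11$, it is $2$ for $d=-20,-24,-40,-52,-88$, and it is $4$
for $d=-84,-168,-312$. In each case Lemma \ref{Elliptic} gives exactly
one point.

The genus $g$ of $X$ is determined by the area formula (\cite{Voight},
Chapter 39)
\begin{equation*}
2g-2+\sum\left(1-\frac1e\right)=
\frac{1}{6\cdot2^{\omega}}\prod_{v\mid D}(v-1)\prod_{v\mid N}(v+1),
\end{equation*}
where the sum runs through the elliptic points. For the five rows, the
sum equals $25/12$, $13/6$, $7/3$, $29/12$ and $31/12$, and the right
hand side equals $1/12$, $1/6$, $1/3$, $5/12$ and $7/12$. Hence $g=0$.
\end{proof}

\subsection{The choice of the curve}

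Let $q$ be the least quadratic non-residue modulo $p$. It is a prime
smaller than $p$. Assume that $q\leq13$, and choose $(D,N)$ and a
discriminant $d_0$ as follows:
\begin{equation}\label{Choice}
\begin{array}{c|cccccc}
q     & 2      & 3     & 5      & 7     & 11     & 13\\ \hline
(D,N) & (10,1) & (6,1) & (10,1) & (6,7) & (22,1) & (6,13)\\
d_0   & -8     & -24   & -20    & -84   & -11    & -52
\end{array}
\end{equation}
Every prime dividing $M$ is at most $\max(q,5)$. Since $p\geq7$, it
follows that $p$ divides neither $M$ nor $d_0$.

\begin{prop}\label{Line}
With this choice, $Z$ is geometrically irreducible and
$Y\simeq\PP^1_{\Q}$. Moreover, there is an unbranched point
$y_0\in Y(\Q)$ above the elliptic point of $X$ of discriminant $d_0$.
\end{prop}

\begin{proof}
Proposition \ref{Connected} applies because $q\mid M$. The double
covering $Y\rightarrow X$ ramifies above the elliptic points for which
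$m$ is a non-residue modulo $p$.

If $q=2$, exactly one of $5$ and $10$ is a non-residue. So these points
are the one of discriminant $-8$ and one of those of discriminants $-20$
and $-40$. If $q>2$, the other primes dividing $M$ are smaller than $q$,
hence residues, and the condition on $m$ is that $q\mid m$. By
Proposition \ref{Five}, for $q=3,5,7,11,13$ the discriminants of these
points are, respectively,
\begin{equation*}
\{-3,-24\},\ \{-20,-40\},\ \{-84,-168\},\ \{-11,-88\},\ \{-52,-312\}.
\end{equation*}
In all cases there are exactly two branch points. As $X$ has genus zero,
the Riemann--Hurwitz formula shows that $Y$ has genus zero.

The group $\Gal(\overline{\Q}/\Q)$ permutes the two branch points, and
we claim that it fixes them. Recall that $X$ is the quotient, by the
Atkin--Lehner involutions, of the coarse moduli space over $\Q$ of
abelian surfaces $A$ with multiplication by a maximal order of $B$ and a
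level structure of type $\Gamma_0(N)$. These involutions replace $A$ by
an isogenous surface. A point is a CM point with field $F$ if and only
if the centralizer of $B$ in $\End(A)\otimes\Q$ is isomorphic to $F$,
and this property is preserved by Galois conjugation. Our two points
have different CM fields, which proves the claim.

Let $y_0$ be the unique point of $Y$ above the branch point of
discriminant $d_0$. It is rational, and therefore $Y\simeq\PP^1_{\Q}$.
Since $e=2$ for each $d_0$ in \eqref{Choice}, the point $y_0$ is
unbranched by Proposition \ref{Connected}~(3).
\end{proof}

\section{Main Result}

We now have a covering of the projective line with group
$\PSL_2(\F_p)$, one point which is suitable at every odd prime, and
another one which is suitable at $2$. Combining them gives our theorem.

\begin{thm}\label{Main}
Let $p\geq7$ be a prime such that one of $2,3,5,7,11,13$ is a quadratic
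non-residue modulo $p$. Then there exist infinitely many linearly
disjoint, tamely ramified Galois extensions $K/\Q$ with
\begin{equation*}
\Gal(K/\Q)\simeq\PSL_2(\F_p).
\end{equation*}
Furthermore, let $d_0$ be given by \eqref{Choice}, and let $S$ be any
finite set of primes. Then the fields $K$ can be chosen to be unramified
at $2$ and at every prime of $S$ which does not divide $d_0p$.
\end{thm}

\begin{proof}
Enlarge $S$ so that it contains all the primes dividing $p(p^2-1)$.
Choose $(D,N)$ as in \eqref{Choice}. By Proposition \ref{Line}, the
covering $Z\rightarrow Y$ satisfies the hypotheses of Lemma
\ref{Hilbert}.

For every odd $v\in S$ take $y_v=y_0$. The CM order of the point of $X$
below $y_0$ is maximal by Lemma \ref{Elliptic}. Thus Proposition
\ref{Odd} shows that $\Q_v(Z_{y_v})/\Q_v$ is tame, and that it is
unramified if $v\nmid d_0p$. By Propositions \ref{Five} and \ref{Two},
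there is also an unbranched point $y_2\in Y(\Q_2)$ such that
$\Q_2(Z_{y_2})/\Q_2$ is unramified.

Lemma \ref{Hilbert} provides a Galois extension $K/\Q$ with group
$\PSL_2(\F_p)$ and with these completions at the primes of $S$. If
$v\notin S$, the wild inertia groups at $v$ are $v$-subgroups of a group
of order prime to $v$, so they are trivial. Hence $K/\Q$ is tamely
ramified. To obtain infinitely many linearly disjoint fields, repeat the
argument, taking for $K_0$ the compositum of the fields already found.
\end{proof}

\begin{rem}
The group $\PSL_2(\F_5)$ is isomorphic to $A_5$, so it is covered by
\cite{PV}.
\end{rem}

\begin{cor}\label{Density}
For all $p$ in a set of primes of density $63/64$, and for every
$n\geq1$, the group $\PSL_2(\F_p)^n$ is the Galois group of a tamely
ramified extension of $\Q$.
\end{cor}

\begin{proof}
A compositum of tamely ramified extensions is tamely ramified. Apart
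from finitely many, the primes excluded from Theorem \ref{Main} are
those which split completely in
$\Q(\sqrt2,\sqrt3,\sqrt5,\sqrt7,\sqrt{11},\sqrt{13})$, a field of degree
$64$.
\end{proof}

\begin{cor}
Among the non-abelian finite simple groups of order at most $x$, the
proportion for which Problem \ref{Problem} has an affirmative answer is
at least $63/64-o(1)$ as $x\rightarrow\infty$.
\end{cor}

\begin{proof}
The number of groups $\PSL_2(\F_p)$ of order at most $x$ has order of
magnitude $x^{1/3}/\log x$. By the classification of finite simple
groups, there are only $O(x^{1/4}\log x)$ others. Indeed, the groups
$\PSL_2(\F_{p^k})$ with $k\geq2$ contribute $O(x^{1/6}\log x)$, and the
alternating and sporadic groups contribute $O(\log x)$. The remaining
ones fall into $O(\log x)$ Lie types, and such a group over a field with
$f$ elements has order at least $f^4$. Now apply Corollary
\ref{Density}.
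\end{proof}

\section{Example}

We illustrate the construction with $p=479$. Here
\begin{equation*}
\vert\PSL_2(\F_{479})\vert=54950880=2^5\cdot3\cdot5\cdot239\cdot479,
\end{equation*}
so we have to control the primes of $S=\{2,3,5,239,479\}$.

\begin{itemize}
\item The prime $479$ is congruent to $7$, $2$, $4$, $3$, $6$ and $11$
modulo $8$, $3$, $5$, $7$, $11$ and $13$, respectively. By quadratic
reciprocity, $2,3,5,7,11$ are residues modulo $479$ and $13$ is not.
Thus the theorems of Shih and Malle do not apply, and \eqref{Choice}
tells us to take $(D,N)=(6,13)$.

\item The curve $X$ has four elliptic points, with $m=3,2,13,78$. The
last two values are non-residues, so $Y$ is a double covering of $X$
branched at the points of discriminants $-52$ and $-312$. The point
$y_0\in Y(\Q)$ lies above the first one.

\item The field $\Q(Z_{y_0})$ is contained in the ring class field of
$\Q(\sqrt{-13})$ of conductor $479$. It is unramified at $3$, $5$ and
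$239$. Since $479$ splits in $\Q(\sqrt{-13})$, its ramification index
divides $478$.

\item The prime $2$ ramifies in $\Q(\sqrt{-13})$, so at $2$ we use
Proposition \ref{Two} instead. The algebra $B'$ has discriminant $3$,
and an element of order $3$ in it produces a point $y_2\in Y(\Q_2)$ with
unramified fibre.
\end{itemize}

Let $y\in Y(\Q)$ be close enough to $y_2$ at the prime $2$, and close
enough to $y_0$ at the primes $3$, $5$, $239$ and $479$. If $y$ lies
outside a thin set, then $\Q(Z_y)/\Q$ is a tamely ramified extension
with Galois group $\PSL_2(\F_{479})$, in which $479$ is the only prime
of $S$ that can ramify.

\end{document}
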